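\documentclass[11pt,english]{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}

\title[The pencil region by hypercontractivity]{Analytic continuation of Liouville Theory in the pencil region: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
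We give a short proof of Huang's theorem that the path integral for Liouville correlation functions on the sphere defines an analytic function of the weights $w_j$ in the pencil region $|\Im w_j|<Q-\Re w_j$. By Montel's theorem it is enough to bound the regularized integrals. Near an insertion, such an integral is a product of operators acting on functions of the lateral noise. Each operator is a contraction plus an error, and Nelson's hypercontractive inequality shows that the errors are summable. The only estimates needed on Gaussian Multiplicative Chaos are its mean and the finiteness of its negative moments.
\end{abstract}
\keywords{Liouville Conformal Field Theory, Analytic Continuation, Gaussian Multiplicative Chaos, Hypercontractivity.}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
David, Kupiainen, Rhodes and Vargas \cite{DKRV} gave a meaning to Polyakov's path integral \cite{Pol} for Liouville Conformal Field Theory in terms of the Gaussian Free Field (GFF) and its exponential, a Gaussian Multiplicative Chaos (GMC) measure. Their correlation functions have real weights, whereas the theory is used in physics with complex ones \cite{HMW}. A vertex operator with a complex weight oscillates, and its mean modulus diverges when the cutoff is removed, so the path integral can converge only through cancellations. Huang's theorem \cite[Theorem~1.1]{Hua} asserts convergence in an explicit unbounded set of weights, the pencil region. This article gives a short proof of that theorem.

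\subsection{Main result}
Fix $\gamma\in(0,2)$, $Q=\frac2\gamma+\frac\gamma2$, $\mu>0$ and distinct points $z_1,\dots,z_n\in\C$. Write the weights as $w_j=\alpha_j+i\beta_j$. The pencil region, with the Seiberg bounds included, is
\begin{equation*}
\cR\coloneqq\Big\{\bm w\in\C^n:\ |\beta_j|<Q-\alpha_j\text{ for all }j,\quad \sum_j\alpha_j>2Q\Big\}.
\end{equation*}
Let $X$ be the GFF on the sphere, $M_\gamma$ its GMC measure and $\phi=c+X-2Q\ln|\cdot|_+$ the Liouville field (see Section~\ref{sec:Prelim}). Let $\phi_\epsilon(z)$ be the average of $\phi$ on the boundary of the disk $D(z,\epsilon)$. The path integral regularized at radii $\bm\epsilon=(\epsilon_1,\dots,\epsilon_n)$ is
\begin{equation}\label{eq:G}
G(\bm w;\bm\epsilon)\coloneqq2\int_\R e^{-2Qc}\,\E\Big[\prod_{j=1}^n\Big(\epsilon_j^{w_j^2/2}e^{w_j\phi_{\epsilon_j}(z_j)}\Big)\,e^{-\mu e^{\gamma c}M_\gamma(\C_{\bm\epsilon})}\Big]dc,
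\qquad \C_{\bm\epsilon}\coloneqq\C\setminus\bigcup_jD(z_j,\epsilon_j).
\end{equation}
As in \cite{Hua}, a radius may be deterministic or given by a stopping time. Fix $r>0$ such that the closed disks of radius $\sqrt n\,r$ around the $z_j$ are disjoint. For $N\in\mathbb N$, the \emph{stopped radius} $\epsilon_j(N)$ is the largest $\epsilon\le r$ such that
\begin{equation*}
\phi_\epsilon(z_j)+Q\ln\epsilon=\phi_r(z_j)+Q\ln r-N.
\end{equation*}
It depends neither on $c$ nor on $\bm w$.

\begin{theo}[Main theorem]\label{th:Main}
\leavevmode
\begin{enumerate}
\item Take $\epsilon_j=\epsilon_j(N_j)$ for all $j$. The integral \eqref{eq:G} converges absolutely and is analytic on $\cR$. As $\min_jN_j\to\infty$, it converges locally uniformly on $\cR$ to an analytic function $\langle\prod_jV_{w_j}(z_j)\rangle$. This function does not depend on $r$, and for real weights it is the correlation function of \cite{DKRV}.
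\item Let $J\subset\{1,\dots,n\}$, and for $j\in J$ replace the stopped radius by a deterministic radius $\epsilon_j\le r$ tending to $0$. The same conclusions hold, with the same limit, on
\begin{equation*}
\cR_J\coloneqq\cR\cap\{\alpha_j>Q-\gamma\text{ for all }j\in J\}.
\end{equation*}
\end{enumerate}
\end{theo}

In \cite{Hua}, deterministic radii are used when $\alpha_j>Q-\gamma$, stopped radii are used when $\alpha_j<Q-\frac\gamma2$, and the cutoffs are removed one after another. Theorem~\ref{th:Main} covers both regularizations and lets the cutoffs be removed simultaneously. Part (1) alone reaches the whole pencil region, and it does not use Section~\ref{sec:Martingale}.

\subsection{Relation to the work of Kupiainen-Rhodes-Vargas and of Huang}
Kupiainen, Rhodes and Vargas \cite[Theorem~6.1]{KRV} proved analyticity near real weights by comparing consecutive deterministic cutoffs. Their method has been adapted to other settings, for instance in \cite{RZ,ARS}, again in a neighborhood of the real weights. Section~\ref{sec:Martingale} is this method with an optimized exponent.

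The difficult part of the pencil region is the one where $Q-\alpha_j$ is large. To treat it, Huang cuts a neighborhood of $z_j$ into annuli at the passage times of the radial Brownian motion, and he remarks that this cutoff could serve in the whole region. We keep this idea. The masses of the annuli are correlated through the lateral noise. In \cite[Section~5 and Appendix~C]{Hua} they are truncated, the integral is expanded over sets of annuli, well separated annuli are selected, and the terms are estimated by a Gaussian comparison inequality and renewal theory.

Here the lateral noise is carried along as a Markov process, so that each annulus acts as an operator and nothing has to be decorrelated. Without the potential this operator is diagonal, and one reads off that it is a contraction (Lemma~\ref{lem:Contraction}). This is the only cancellation needed for part (1). The effect of the potential is then bounded in absolute value (Lemma~\ref{lem:Summable}), by a combination of the inequalities of H\"older and Nelson that comes from constructive field theory \cite{Nel,GRS}. No lemma of \cite{Hua} is used. We also need neither the freezing estimate nor moment bounds for GMC with singularities.

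\subsection{Relation to the conformal bootstrap program}
The Markov description of the lateral noise is the one used by Guillarmou, Kupiainen, Rhodes and Vargas in their proof of the conformal bootstrap \cite{GKRV}. For a real weight and without cutoff, the function of Definition~\ref{def:Local} is, up to an explicit factor, their primary eigenstate of the Liouville Hamiltonian. They continue this eigenstate to the half-plane $\Re w<Q$, and it is continued to all of $\C$ in \cite{BGKRV}. Those results go far beyond the pencil region, but they rest on the construction of the Hamiltonian and on its scattering theory, neither of which is needed below.

\section{Preliminaries}\label{sec:Prelim}

\emph{Notations.} We write $\D=D(0,1)$, $|x|_+=|x|\vee1$ and $\ln_+y=\ln(y\vee1)$. For a single weight $w=\alpha+i\beta$ in $\cR_{loc}\coloneqq\{|\beta|<Q-\alpha\}$, set
\begin{equation*}
k=Q-w,\qquad a=\Re k>0,\qquad b=\sqrt{\Re(k^2)}=\sqrt{a^2-\beta^2}>0.
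\end{equation*}
Constants $C$ may change from line to line. Everything in this section is standard.

\subsection{Gaussian Free Field and Gaussian Multiplicative Chaos}
The GFF $X$ is the centered Gaussian field with covariance
\begin{equation*}
K(x,y)=-\ln|x-y|+\ln|x|_++\ln|y|_+ .
\end{equation*}
With $X_\epsilon$ its circle averages, $M_\gamma$ is the limit in probability of $e^{\gamma X_\epsilon(x)-\frac{\gamma^2}2\E[X_\epsilon(x)^2]}|x|_+^{-4}d^2x$, see \cite{Ber,RV}. Equivalently, $e^{\gamma c}M_\gamma=\lim\epsilon^{\gamma^2/2}e^{\gamma\phi_\epsilon(x)}d^2x$. The mass of a disk has negative moments of all orders \cite[Theorem~2.12]{RV}, so
\begin{equation}\label{eq:Negative}
\E\big[M_\gamma(\C\setminus\D)^{-p}\big]<\infty\qquad\text{for all }p>0.
\end{equation}

\subsection{Liouville correlation functions}
Put $s=(\sum_jw_j-2Q)/\gamma$. For real $\bm\alpha\in\cR$, the correlation function of \cite{DKRV}, normalized as in \cite[Section~2]{KRV}, is
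\begin{equation}\label{eq:Real}
\Big\langle\prod_jV_{\alpha_j}(z_j)\Big\rangle=\frac2\gamma\mu^{-s}\Gamma(s)\prod_{j<l}|z_j-z_l|^{-\alpha_j\alpha_l}\,\E\Big[\Big(\int_\C F\,dM_\gamma\Big)^{-s}\Big],
\quad F(x)=\prod_j\Big(\frac{|x|_+}{|x-z_j|}\Big)^{\gamma\alpha_j}.
\end{equation}

\subsection{Geometric setup}
For $R>0$, the map $\phi\mapsto\phi(R\,\cdot)+Q\ln R$ preserves the distribution of $\phi$ under $e^{-2Qc}dc\otimes\mathbb P$. Indeed, $u\mapsto\phi_{e^u}(0)+Qu=c+X_{e^u}(0)-Q|u|$ is a Brownian motion with drift $-Q$, run in both time directions from its reversible measure $e^{-2Qc}dc$, so it is stationary. The non-radial part of $\phi$ is independent of it and invariant in law under dilations.

Consequently, multiplying all points and radii by $R$ multiplies \eqref{eq:G} by the entire function $\prod_jR^{w_j^2/2-Qw_j}$. The function \eqref{eq:Real} scales in the same way \cite[Theorem~3.5]{DKRV}. We therefore assume from now on that \emph{the closed disks of radius $\sqrt n\,r$ around the $z_j$ lie in $\D$}. There $\phi=c+X$ and $K(x,y)=-\ln|x-y|$.

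\subsection{Local radial decomposition}
Let $\delta=\frac12\ln n$. Define
\begin{equation*}
x_j=X_r(z_j),\qquad B^j_t=X_{re^{-t}}(z_j)-x_j,\qquad Y^j_t(\theta)=X(z_j+re^{-t+i\theta})-X_{re^{-t}}(z_j),
\end{equation*}
with $t\ge0$ for $B^j$, and $t\ge-\delta$ for the \emph{lateral noise} $Y^j$. A covariance computation shows that $Y^j$ is independent of $x_j$ and that
\begin{equation*}
\E\big[Y^j_t(\theta)Y^j_{t'}(\theta')\big]=-\ln\big|1-e^{-|t-t'|+i(\theta-\theta')}\big|=\sum_{l\ge1}\frac{e^{-l|t-t'|}}{l}\cos l(\theta-\theta').
\end{equation*}
So the normalized Fourier coefficients of $Y^j$ are independent stationary Ornstein-Uhlenbeck processes, two for each rate $l\ge1$. Thus $Y^j$ is a stationary Markov process. Its law $\nu$ at a fixed time is a product of standard Gaussian measures, and we call $P_t$ its semigroup. Products of Hermite polynomials form an orthogonal basis of $L^2(\nu)$, and $P_t$ acts on each of them by a factor $e^{-\lambda t}$ with $\lambda\ge0$.

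For $t\in\{-\delta,0\}$, let $\cF_t$ be generated by $x_1,\dots,x_n$ and by the field outside $\bigcup_jD(z_j,re^{-t})$. The Markov property of the GFF \cite{She}, together with the independence of the angular Fourier modes of the Dirichlet GFF in a disk, gives the following.

\begin{lemm}[Independence property]\label{lem:Radial}
For $t\in\{-\delta,0\}$ and conditionally on $\cF_t$, the processes $(Y^j_{t+u})_{u\ge0}$ are independent Markov processes with semigroup $P$, started from $Y^j_t$. The $B^j$ are independent standard Brownian motions, jointly independent of $(\cF_0,Y^1,\dots,Y^n)$.
\end{lemm}

We drop the index $j$ when only one point is involved. Let $Z(du)$ be the GMC measure of $Y$ with respect to $du\,d\theta$, integrated over $\theta$. Its restriction to an interval is a function of $Y$ on that interval, this dependence commutes with time shifts, and
\begin{equation}\label{eq:Mean}
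\E[Z(du)]=2\pi\,du.
\end{equation}
Polar coordinates give
\begin{equation}\label{eq:Annulus}
M_\gamma\big(D(z_j,r)\setminus D(z_j,re^{-t})\big)=r^{\gamma Q}e^{\gamma x_j}A^j_t,
\qquad A_t\coloneqq\int_0^te^{\gamma W_u}Z(du),\quad W_u\coloneqq B_u-Qu.
\end{equation}

\subsection{Stopping times and Girsanov theorem}
Let $T_N=\inf\{t\ge0:W_t=-N\}$ and $T=T_1$, so that the stopped radius is $re^{-T_N}$. Introduce the martingale
\begin{equation*}
\cE_t=\cE_t(w)\coloneqq e^{wB_t-\frac{w^2}2t}=e^{wW_t+\frac12(Q^2-k^2)t}.
\end{equation*}
For real $w<Q$, weighting the law of $B$ by $\cE_{T_N}(w)$ adds the drift $w$ up to time $T_N$. Moreover, with the principal square root,
\begin{equation}\label{eq:Laplace}
\E\big[e^{\frac12(Q^2-\zeta)T}\big]=e^{Q-\sqrt\zeta},\qquad\Re\zeta>0.
\end{equation}
See \cite[Section~3.5]{KS}; formula \eqref{eq:Laplace} extends from $\zeta>0$ by analyticity. For $w\in\cR_{loc}$ we have $|\cE_{T_N}(w)|=e^{(a-b)N}\cE_{T_N}(Q-b)$. Hence, for every functional $H\ge0$ of $(W_t)_{t\le T_N}$,
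\begin{equation}\label{eq:Tilt}
\E\big[|\cE_{T_N}|H\big]=e^{(a-b)N}\,\E_b[H],
\end{equation}
where under $\E_b$ the process $W$ is a Brownian motion with drift $-b$.

\subsection{Nelson's inequality}
Since all the Ornstein-Uhlenbeck rates are at least $1$, the hypercontractivity theorem of \cite{Nel} (see also \cite[Chapter~5]{Jan}) takes the following form.

\begin{lemm}[Nelson's inequality]\label{lem:Nelson}
If $p,q\in(1,\infty)$ and $q-1\le e^{2t}(p-1)$, then $\|P_tf\|_q\le\|f\|_p$.
\end{lemm}

Here and below, $\|\cdot\|_p$ is the norm of $L^p(\nu)$, and $\|\cdot\|$ is the operator norm on $L^2(\nu)$.

\section{Local study: setup and regularization}\label{sec:Setup}
Until the end of Section~\ref{sec:Stopping}, $B$ is a standard Brownian motion and $Y$ is an independent stationary lateral noise.

\begin{defi}[Local correlation function]\label{def:Local}
Let $w\in\cR_{loc}$ and $m>0$, and let $\tau$ be a deterministic time or one of the $T_N$. Define $\Psi_\tau(w,m)\in L^2(\nu)$ by
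\begin{equation*}
\Psi_\tau(w,m)(Y_0)=\E\big[\cE_\tau(w)\,e^{-mA_\tau}\,\big|\,Y_0\big].
\end{equation*}
\end{defi}

This function is bounded by $\E|\cE_\tau|$, which equals $e^{\beta^2t/2}$ for $\tau=t$ and $e^{(a-b)N}$ for $\tau=T_N$. After a Girsanov transform by $\cE_\tau(\alpha)$, its mean is the local correlation function of \cite[Definition~3.1]{Hua}, and $T_N$ is the stopping time used there. We need bounds that are uniform in the cutoff.

\begin{theo}[Local bound with fixed time]\label{th:Fixed}
For every compact $\cK\subset\cR_{loc}\cap\{\alpha>Q-\gamma\}$ there is $C$ such that $\|\Psi_t(w,m)\|_2\le C(1+m)$ for all $w\in\cK$, $m>0$ and $t\ge0$.
\end{theo}

\begin{theo}[Local bound with stopping time]\label{th:Stopped}
For every compact $\cK\subset\cR_{loc}$ there is $C$ such that $\|\Psi_{T_N}(w,m)\|_2\le C(1+m)^C$ for all $w\in\cK$, $m>0$ and $N\in\mathbb N$.
\end{theo}

\section{Local study I: martingale method}\label{sec:Martingale}

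\begin{proof}[Proof of Theorem~\ref{th:Fixed}]
Let $p=a/\gamma\in(0,1)$, and choose $t_0\ge0$ such that $e^{2t_0}(\frac1p-1)\ge1$ on $\cK$. Let $t\ge t_0$. Since $\cE$ is a martingale independent of $Y$,
\begin{equation*}
(\Psi_t-\Psi_{t+1})(Y_0)=\E\big[\cE_{t+1}\big(e^{-mA_t}-e^{-mA_{t+1}}\big)\,\big|\,Y_0\big].
\end{equation*}
The difference of exponentials lies between $0$ and $\xi\coloneqq1\wedge m(A_{t+1}-A_t)$.

Fix the path of $B$. Then $\xi$ depends only on $(Y_u)_{u\ge t}$. Its conditional expectation given $Y_t$ is $h(Y_t)$ for some function $0\le h\le1$, and its conditional expectation given $Y_0$ is $P_th(Y_0)$. By Lemma~\ref{lem:Nelson} and \eqref{eq:Mean},
\begin{equation*}
\|P_th\|_2\le\|h\|_{1/p}\le\|h\|_1^p\le\Big(2\pi m\int_t^{t+1}e^{\gamma W_u}du\Big)^p.
\end{equation*}
Now average over $B$, using Minkowski's inequality and the independence of increments:
\begin{equation*}
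\|\Psi_t-\Psi_{t+1}\|_2\le m^p\,\E\big[|\cE_t|e^{aW_t}\big]\,\E\Big[|\cE_1|\Big(2\pi\int_0^1e^{\gamma W_u}du\Big)^p\Big]\le Cm^pe^{-b^2t/2}.
\end{equation*}
The last step holds because $|\cE_t|e^{aW_t}=\cE_t(Q)\,e^{-b^2t/2}$. For $t\le t_0+1$ we have $|\Psi_t|\le e^{\beta^2t/2}\le C$. Summing the increments gives $\|\Psi_t\|_2\le C(1+m^p)$ for all $t\ge0$.
\end{proof}

\section{Local study II: stopping time method}\label{sec:Stopping}

\subsection{One operator for each annulus}
Fix $w\in\cR_{loc}$. For $m\ge0$, define an operator $S_m$ on $L^2(\nu)$, of norm at most $\E|\cE_T|$, by
\begin{equation*}
S_mf(Y_0)=\E\big[\cE_T\,e^{-mA_T}f(Y_T)\,\big|\,Y_0\big].
\end{equation*}
Use primes for the objects built from $B'=B_{T+\cdot}-B_T$ and $Y'=Y_{T+\cdot}$. Since $W_T=-1$,
\begin{equation*}
T_{N+1}=T+T'_N,\qquad\cE_{T_{N+1}}=\cE_T\,\cE'_{T'_N},\qquad A_{T_{N+1}}=A_T+e^{-\gamma}A'_{T'_N}.
\end{equation*}
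Apply the Markov property of $Y$ at the time $T$, which is independent of $Y$, and the strong Markov property of $B$. This gives $\Psi_{T_{N+1}}(w,m)=S_m\Psi_{T_N}(w,me^{-\gamma})$, and by induction
\begin{equation}\label{eq:Product}
\Psi_{T_N}(w,m)=S_m\,S_{me^{-\gamma}}\cdots S_{me^{-\gamma(N-1)}}\mathbf 1.
\end{equation}

\begin{lemm}[Contraction]\label{lem:Contraction}
We have $\|S_0\|\le1$.
\end{lemm}
\begin{proof}
Since $S_0f=\E[\cE_TP_Tf]$, the operator $S_0$ is diagonal in the Hermite basis. By \eqref{eq:Laplace} its eigenvalues are
\begin{equation*}
\E\big[\cE_Te^{-\lambda T}\big]=e^{-w}\,\E\big[e^{\frac12(Q^2-k^2-2\lambda)T}\big]=e^{k-\sqrt{k^2+2\lambda}},\qquad\lambda\ge0.
\end{equation*}
The identity $2(\Re\sqrt\zeta)^2=|\zeta|+\Re\zeta$ shows that $\Re\sqrt{k^2+2\lambda}$ increases with $\lambda$. Its value at $\lambda=0$ is $\Re k$, so every eigenvalue has modulus at most $1$.
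\end{proof}

\begin{rema}
An annulus on which the potential is switched off cannot simply be deleted, although $\E[\cE_T]=1$. Its width still affects the joint law of the lateral noise on its two sides. Lemma~\ref{lem:Contraction} accounts for this dependence.
\end{rema}

\subsection{The effect of the potential}

\begin{lemm}\label{lem:Holder}
Let $t>0$, and let $\xi$ be a function of the path $Y$ with values in $[0,1]$. The operator $f\mapsto\E[\xi f(Y_t)\,|\,Y_0]$ has norm at most $\E[\xi]^{(1-e^{-t})/2}$ on $L^2(\nu)$.
\end{lemm}
\begin{proof}
Let $\rho=e^{-t}$ and $p=\frac2{1+\rho}$. Take $f,g\ge0$ with $\|f\|_2=\|g\|_2=1$. By H\"older's inequality and Lemma~\ref{lem:Nelson},
\begin{equation*}
\E\big[g(Y_0)^pf(Y_t)^p\big]\le\|g^p\|_{1+\rho}\,\|P_t(f^p)\|_{1+1/\rho}\le\|g^p\|_{1+\rho}\,\|f^p\|_{1+\rho}=1.
\end{equation*}
The exponent conjugate to $p$ is $q=\frac2{1-\rho}$. Therefore $\E[\xi\,g(Y_0)f(Y_t)]\le\E[\xi^q]^{1/q}\le\E[\xi]^{1/q}$.
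\end{proof}

\begin{lemm}[Summable errors]\label{lem:Summable}
For every compact $\cK\subset\cR_{loc}$ there is $C$ such that, for all $w\in\cK$ and $m>0$,
\begin{equation*}
\sum_{l\ge0}\|S_{me^{-\gamma l}}-S_0\|\le C(1+\ln_+m).
\end{equation*}
\end{lemm}
\begin{proof}
Put $I=2\pi\int_0^Te^{\gamma W_u}du$ and $\eta=\frac12(1-e^{-T})$. Fix the path of $B$, and apply Lemma~\ref{lem:Holder} with $t=T$ and $\xi=1-e^{-mA_T}$. By \eqref{eq:Mean}, the mean of $\xi$ over $Y$ is at most $1\wedge mI$. Averaging over $B$ and using \eqref{eq:Tilt},
\begin{equation*}
\|S_m-S_0\|\le\E\big[|\cE_T|\,(1\wedge mI)^\eta\big]=e^{a-b}\,\E_b\big[(1\wedge mI)^\eta\big].
\end{equation*}
Comparison with an integral, and the inequality $1/\eta\le2+2/T$, give
\begin{equation*}
\sum_{l\ge0}\big(1\wedge me^{-\gamma l}I\big)^\eta\le1+\frac{\ln_+(mI)}\gamma+\frac1{\gamma\eta}\le1+\frac1\gamma\Big(\ln_+m+\ln_+I+2+\frac2T\Big).
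\end{equation*}
It remains to bound two expectations. The first is
\begin{equation*}
\E_b\Big[\frac1T\Big]=\int_0^\infty\E_b\big[e^{-\lambda T}\big]d\lambda=\int_0^\infty e^{b-\sqrt{b^2+2\lambda}}\,d\lambda=1+b.
\end{equation*}
For the second, let $W^*=\sup_{u\ge0}(W_u+\frac b2u)$, which under $\E_b$ is exponential with mean $1/b$. Then $I\le\frac{4\pi}{\gamma b}e^{\gamma W^*}$, so $\E_b[\ln_+I]\le\ln_+\frac{4\pi}{\gamma b}+\frac\gamma b$. The lemma follows, since $a$, $b$ and $1/b$ are bounded on $\cK$.
\end{proof}

\subsection{Boundedness of the local correlation function}
\begin{proof}[Proof of Theorem~\ref{th:Stopped}]
By \eqref{eq:Product} and Lemmas~\ref{lem:Contraction} and~\ref{lem:Summable},
\begin{equation*}
\|\Psi_{T_N}(w,m)\|_2\le\prod_{l\ge0}\big(1+\|S_{me^{-\gamma l}}-S_0\|\big)\le e^{C(1+\ln_+m)}.\qedhere
\end{equation*}
\end{proof}

\section{Proof of the main theorem}\label{sec:Proof}
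We prove both parts together, part (1) being the case $J=\emptyset$. Constants are uniform for $\bm w$ in a compact subset of $\cR_J$.

Write $\epsilon_j=re^{-\tau_j}$. The time $\tau_j$ is deterministic for $j\in J$ and equals $T^j_{N_j}$ otherwise. Let $\cE^j$ be the martingale built from $B^j$ and $w_j$. By \eqref{eq:Annulus},
\begin{equation}\label{eq:Split}
G(\bm w;\bm\epsilon)=2\prod_jr^{w_j^2/2}\int_\R e^{\gamma sc}\,H(c)\,dc,\qquad
H(c)\coloneqq\E\Big[U_c\prod_j\cE^j_{\tau_j}e^{-m_jA^j_{\tau_j}}\Big],
\end{equation}
where
\begin{equation*}
m_j=\mu r^{\gamma Q}e^{\gamma(c+x_j)},\qquad U_c=e^{\sum_jw_jx_j}\,e^{-\mu e^{\gamma c}M_\gamma(\C\setminus\bigcup_jD(z_j,r))}
\end{equation*}
are $\cF_0$-measurable. We have $|U_c|\le U^*_c\coloneqq e^{\sum_j\alpha_jx_j}e^{-\mu e^{\gamma c}M_\gamma(\C\setminus\D)}$, and $U_c^*$ is $\cF_{-\delta}$-measurable. For every $L>0$, the bound $e^{-y}\le1\wedge C_Ly^{-L/\gamma}$, the Cauchy-Schwarz inequality and \eqref{eq:Negative} give
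\begin{equation}\label{eq:Outside}
\E\big[(U^*_c)^{n+1}\big]^{\frac1{n+1}}\le C_L\,e^{-L(c\vee0)}.
\end{equation}

\subsection{Analyticity at a fixed cutoff}
The integrand of \eqref{eq:G} is entire in $\bm w$, because the radii do not depend on $\bm w$. By Lemma~\ref{lem:Radial}, the integral of its modulus is at most
\begin{equation*}
C\prod_j\E|\cE^j_{\tau_j}|\int_\R e^{\gamma c\,\Re s}\,\E[U_c^*]\,dc.
\end{equation*}
For fixed cutoffs this is locally bounded on $\cR_J$, by \eqref{eq:Outside} and because $\Re s>0$. Cauchy's formula and Fubini's theorem then show that $G(\cdot\,;\bm\epsilon)$ is analytic on $\cR_J$.

\subsection{A bound uniform in the cutoff}
Let $f_j=|\Psi_{\tau_j}(w_j,m_j)|$, an element of $L^2(\nu)$ that is random only through $x_j$. Use Lemma~\ref{lem:Radial} to condition first on $\cF_0$ and then on $\cF_{-\delta}$:
\begin{equation*}
|H(c)|\le\E\Big[U^*_c\prod_jf_j(Y^j_0)\Big]=\E\Big[U^*_c\prod_j(P_\delta f_j)(Y^j_{-\delta})\Big].
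\end{equation*}
The variable $Y^j_{-\delta}$ has law $\nu$ and is independent of $x_j$. Since $e^{2\delta}=n$, Lemma~\ref{lem:Nelson} gives $\|P_\delta f_j\|_{n+1}\le\|f_j\|_2$. This is at most $C(1+m_j)^C$, by Theorem~\ref{th:Fixed} if $j\in J$ and by Theorem~\ref{th:Stopped} otherwise. H\"older's inequality with $n+1$ equal exponents therefore yields
\begin{equation*}
|H(c)|\le C\,\E\big[(U^*_c)^{n+1}\big]^{\frac1{n+1}}\prod_j\E\big[(1+m_j)^{C(n+1)}\big]^{\frac1{n+1}}\le C_L\,e^{(n\gamma C-L)(c\vee0)}.
\end{equation*}
The last step uses \eqref{eq:Outside} and the fact that the $x_j$ are Gaussian. The exponent $C$ does not depend on $L$. Taking $L$ large in \eqref{eq:Split}, we conclude that the functions $G(\cdot\,;\bm\epsilon)$ are bounded on compact subsets of $\cR_J$, uniformly in the cutoffs.

\subsection{Real weights}
Let $\bm\alpha\in\cR_J$ be real. The factor $\prod_jr^{\alpha_j^2/2}e^{\alpha_jx_j}$ has mean $\prod_{j<l}|z_j-z_l|^{-\alpha_j\alpha_l}$. By the Cameron-Martin theorem, weighting by it shifts $X(y)$ by
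\begin{equation*}
\sum_j\alpha_j\E[X(y)x_j]=\sum_j\alpha_j\ln\frac{|y|_+}{|y-z_j|\vee r}.
\end{equation*}
Weighting by $\prod_j\cE^j_{\tau_j}$ gives each $B^j$ the drift $\alpha_j$ up to time $\tau_j$. The integrand does not involve $B^j$ after $\tau_j$, so the drift may be continued forever, and it then shifts $X(y)$ by $\alpha_j\ln_+\frac r{|y-z_j|}$. The shifts add up to $\frac1\gamma\ln F$, with $F$ as in \eqref{eq:Real}.

Write $\widetilde\E$ for the expectation under the law of the shifted field. Under this law, the GMC measure on $\C\setminus\{z_1,\dots,z_n\}$ has the distribution that $F\,dM_\gamma$ has under the original one. Integrating over $c$ gives
\begin{equation*}
G(\bm\alpha;\bm\epsilon)=\frac2\gamma\mu^{-s}\Gamma(s)\prod_{j<l}|z_j-z_l|^{-\alpha_j\alpha_l}\,\widetilde\E\big[M_\gamma(\C_{\bm\epsilon})^{-s}\big].
\end{equation*}
As the cutoffs are removed, all the radii tend to $0$ almost surely, since $T_N\to\infty$ for a continuous path. The variable $M_\gamma(\C_{\bm\epsilon})^{-s}$ is at most $M_\gamma(\C\setminus\D)^{-s}$, which is $\widetilde\E$-integrable by \eqref{eq:Negative} because $F$ is bounded below by a positive constant outside $\D$. By dominated convergence, $G(\bm\alpha;\bm\epsilon)$ tends to \eqref{eq:Real}.

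\subsection{Convergence and analyticity of the limit}
By Montel's theorem, every sequence of cutoffs being removed has a subsequence along which $G(\cdot\,;\bm\epsilon)$ converges locally uniformly on $\cR_J$ to an analytic function. That function equals \eqref{eq:Real} on $\cR_J\cap\R^n$.

The set $\cR_J$ is open and convex, and it contains the real part of each of its points. An analytic function on $\cR_J$ is therefore determined by its values on $\cR_J\cap\R^n$. So all the subsequential limits coincide, and the whole family converges. For the same reason the limit does not depend on $r$, and it is the restriction to $\cR_J$ of the limit obtained for $J=\emptyset$. This proves Theorem~\ref{th:Main}.\qed

\begin{rema}[The boundary of $\cR$]
The pencil condition enters through $b^2=(Q-\alpha)^2-\beta^2>0$. If $|\beta|>Q-\alpha>0$, then $\E|\cE_T|=\infty$, and the expectation defining $S_0$ no longer converges absolutely. Like \cite{Hua}, we use stopped radii when $\alpha_j\le Q-\gamma$, and we make no claim about deterministic radii in that range.
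\end{rema}

\end{document}
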